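\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\Dx}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pb}{P_{\rm bulk}}
\newcommand{\Pe}{P_{\rm edge}}

\title[Dirac Operators with Domain Walls]{Dispersive Estimates for Dirac Operators with Domain Walls: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
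We give a short proof of the dispersive estimates of Erdo\u{g}an, Kraisler and Sagiv for one- and two-dimensional Dirac operators with a domain wall. The bulk propagator is obtained from the constant-mass propagator by multiplying its symbol on both sides by diagonal matrices of scalar scattering states. One integration by parts leads to uniform bounds on these states, whether or not the threshold is resonant. The argument treats both dimensions at once and requires less decay of the wall.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay of solutions to $i\partial_t\alpha=D\alpha$, where
\begin{equation}\label{eq:D}
D=-i\sigma_1\partial_{x_1}-i\sigma_2\partial_{x_2}+m(x_2)\sigma_3\qquad\text{on } L^2(\R^2;\C^2),
\end{equation}
and of solutions to the corresponding equation for
\begin{equation}\label{eq:Dx}
\Dx=-i\sigma_3\partial_x+m(x)\sigma_1\qquad\text{on } L^2(\R;\C^2).
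\end{equation}
The real function $m$ is a \emph{domain wall}: $m(x)\to\pm M$ as $x\to\pm\infty$. The wall is called bounded if $0<M<\infty$ and unbounded if $M=\infty$.

\subsection{Motivation and earlier work}

The operator $D$ models the interface between two topological insulators \cite{Bal}. Its states split into edge states, which stay near the line $x_2=0$, and bulk states. We write $\Pe$ and $\Pb$ for the two projections. One edge branch, with projection $P_0$, travels along the interface without changing shape.

Decay estimates for $\Dx$ with a step-function wall were obtained in \cite{KSW}. General walls, in both dimensions, were treated by Erdo\u{g}an, Kraisler and Sagiv \cite{EKS}. In each dimension they construct Dirac Jost solutions, Dirac Wronskians and a resolvent kernel. They then bound the resulting amplitude in the Wiener algebra, as Goldberg and Schlag \cite{GS} did for Schr\"odinger operators. Their argument distinguishes resonant from regular thresholds, and in two dimensions it must cancel a zero of the Dirac Wronskian at the origin.

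For scalar operators whose potential has only one moment, the resonant threshold is a known difficulty. Continuity of the scattering matrix there is due to Guseinov \cite{Gus} and Klaus \cite{Kl}. Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} placed the scattering matrix in the Wiener algebra by means of the Gelfand--Levitan--Marchenko equation; see \cite{EHT} for its derivatives.

\subsection{Results and Strategy}

The main result of \cite{EKS} is the bulk estimate in the following theorem.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For a bounded wall,
\[
\|e^{-itD}\la D\ra^{-\gamma}\Pb\|_{L^1\to L^\infty}\les\la t\ra^{-1},\qquad\gamma>2.
\]
The edge states in the range of $\Pe-P_0$, and the continuous part of $\Dx$, decay like $\la t\ra^{-1/2}$ when $\gamma>3/2$.
\end{theorem}

The same proof, with one more integration by parts, gives the local estimates.

\begin{theorem}[Informal version of Theorem~\ref{thm:weighted}]
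For a bounded wall with no threshold resonance, linear weights in the direction across the wall improve the bulk rate to $\la t\ra^{-2}$, and the one-dimensional rate to $\la t\ra^{-3/2}$.
\end{theorem}

We also recover the estimates for unbounded walls, in Theorem~\ref{thm:unb}. Altogether we prove Theorems 4.5, 4.6, 5.7, 5.8 and 6.3 of \cite{EKS}, with the same rates, weights and ranges of $\gamma$. Our hypotheses are weaker. For the unweighted estimates we need one moment of $m^2-M^2$ and $m'$, where \cite{EKS} needs two in the resonant case. For the weighted estimates we need two moments instead of three. The authors of \cite{EKS} anticipated improvements of this kind.

The proof has three steps.
\begin{enumerate}
\item \emph{The scalar scattering states are Fourier transforms of uniformly bounded measures} (Lemma~\ref{lem:scalar}). This is known from \cite{EKMT,EHT}. We prove it directly from the elementary identity \eqref{eq:key}, which replaces the Gelfand--Levitan--Marchenko equation and covers resonant and regular thresholds together.
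\item \emph{Diagonal matrices of these states intertwine the Dirac operator with the constant-mass symbol} (Lemmas~\ref{lem:E} and~\ref{lem:kernel}). The matrices do not depend on the momentum along the wall. No Dirac resolvent kernel or Dirac Wronskian is needed, and no singular amplitude appears.
\item \emph{The free Klein--Gordon bound follows from an explicit kernel at complex time} (Lemma~\ref{lem:KG}), without stationary phase.
\end{enumerate}
The outside inputs are Wiener's lemma, the textbook facts (S1)--(S3) of Sec.~\ref{sec:jost}, and the Green functions of $-\Delta+M^2$ in $\R^2$ and $\R^3$.

Several of the ideas have precedents. The use of the Wiener algebra comes from \cite{GS}. The left side of \eqref{eq:key} is the quantity studied in \cite{Gus,EKMT}. Logarithmic derivatives of Jost solutions are used near zero energy in \cite{AK,HMP}. The supersymmetric structure is classical \cite{Thaller} and is also the starting point of \cite{EKS}; it is used to build a matrix distorted Fourier transform, for a different operator, in \cite{LPPSS}. Our integration by parts for the weighted estimates follows \cite[Sec.~4]{EKMT}. Integrating complex-time Poisson kernels is a known way to estimate wave propagators; see, e.g., \cite{AZ}.

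\subsection{Structure of the paper}

Sec.~\ref{sec:notation} fixes notation, and Sec.~\ref{sec:scattering} contains the scattering theory. Bounded walls are treated in Sec.~\ref{sec:bounded} and unbounded walls in Sec.~\ref{sec:unb}. The Klein--Gordon bound is proved in Sec.~\ref{sec:KG}, which uses only Sec.~\ref{sec:notation}.

\section{Notation and conventions}\label{sec:notation}

\begin{itemize}
\item The Pauli matrices are $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_2=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\|f\|_{L^1_\sigma}=\|\la x\ra^\sigma f\|_{L^1}$. Operator bounds are proved for data that also lie in $L^2$, and extend by density. A prime on a function is an $x$-derivative and a dot is a $k$-derivative.

\item $\cB=\cB(\R^d)$ is the Banach algebra of functions $g(k)=\int e^{ik\cdot s}\,\mu(ds)$, where $\mu$ is a finite complex measure, with norm $\|g\|=|\mu|(\R^d)$. This norm dominates the supremum norm. It is unchanged by conjugation, by dilation, and by multiplication by $e^{ik\cdot s}$. The Wiener algebra $\cA\subset\cB$ is the closed ideal of those $g$ for which $\mu$ is absolutely continuous.

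\item On $\R$ we put $\|g\|_0=\|g\|$ and $\|g\|_1=\|g\|+\|\dot g\|$. For $j=0,1$ these norms define Banach algebras $\cB_j$, with closed ideals $\cA_j=\cA\cap\cB_j$. Note that $\|e^{iks}\|_j=(1+|s|)^j$. We freely use Minkowski's inequality $\|\int g_s\,ds\|_j\le\int\|g_s\|_j\,ds$.

\item \textbf{Wiener's lemma} \cite[Ch.~VIII]{Katz}: if $g\in1+\cA(\R)$ has no real zeros, then $1/g\in1+\cA(\R)$. By the quotient rule, the same is true of $1+\cA_1$.

\item $S^{-\gamma}$ is the class of smooth $a$ on $\R^d$ with $|\partial^\alpha a(k)|\le C_\alpha\la k\ra^{-\gamma-|\alpha|}$ for all $\alpha$. We have
\begin{equation}\label{eq:symbols}
S^{-\epsilon}\subset\cA\qquad(\epsilon>0),
\end{equation}
with norm controlled by finitely many $C_\alpha$. Indeed, a dyadic piece $a\,\chi(2^{-n}\cdot)$ has the same norm as $a(2^n\cdot)\chi$. The latter has fixed compact support and all its derivatives are $O(2^{-n\epsilon})$, so the pieces are summable in $\cA$.
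\end{itemize}

\section{Scattering theory for one-dimensional Schr\"odinger operators}\label{sec:scattering}

\subsection{Jost functions and scattering states}\label{sec:jost}

Let $H=-\partial_x^2+V$, with $V\in L^1_1(\R)$ real. We use three classical facts; see \cite{DT} and \cite[Ch.~5]{Yafaev}.

\smallskip\noindent\textbf{(S1)} For $k\in\R$, the equation $Hf=k^2f$ has unique solutions $f_\pm(x,k)=e^{\pm ikx}h_\pm(x,k)$ such that $h_\pm\to1$ as $x\to\pm\infty$. They are continuous in $k$, and $f_\pm(x,-k)=\overline{f_\pm(x,k)}$. The function $h=h_+$ is the iterative solution of
\begin{equation}\label{eq:volterra}
h(x,k)=1+\int_x^\infty\Big(\int_0^{y-x}e^{2iks}\,ds\Big)V(y)h(y,k)\,dy .
\end{equation}
The formula for $h_-$ is obtained by reflecting $x$. In particular $h_\pm'\to0$ as $x\to\pm\infty$.

\smallskip\noindent\textbf{(S2)} The Wronskian $W(k)=f_+f_-'-f_+'f_-$ is continuous, and is nonzero for $k\ne0$. For such $k$, the transmission coefficient $T=-2ik/W$ satisfies $|T|\le1$, and there are numbers $R_\pm(k)$ such that
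\begin{equation}\label{eq:states}
e_\pm(x,k):=T(k)f_\pm(x,k)=f_\mp(x,-k)+R_\mp(k)f_\mp(x,k).
\end{equation}
We call $e_\pm$ the \emph{scattering states}.

\smallskip\noindent\textbf{(S3)} $H$ has finitely many eigenvalues, and the rest of its spectrum is absolutely continuous. For $g\in L^1\cap L^2$,
\[
\|P_c(H)g\|_{L^2}^2=\frac1{2\pi}\sum_\pm\int_0^\infty\Big|\int\overline{e_\pm(x,k)}\,g(x)\,dx\Big|^2dk .
\]

Since $e_\pm(x,-k)=\overline{e_\pm(x,k)}$, adding this identity to the one for $\bar g$ gives
\begin{equation}\label{eq:parseval}
\|P_c(H)g\|_{L^2}^2=\frac1{4\pi}\sum_\pm\int_\R\Big|\int\overline{e_\pm(x,k)}\,g(x)\,dx\Big|^2dk .
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $j\in\{0,1\}$ and $V\in L^1_{1+j}$. Then $T$ and $e_\pm(x,\cdot)$ extend continuously to $k=0$, and
\[
\|e_\pm(x,\cdot)\|_j\les\la x\ra^j,\qquad x\in\R .
\]
\end{lemma}

\begin{proof}
Moving the origin only multiplies $e_\pm$ by fixed characters $e^{\mp ikx_0}$. We may therefore assume that $f_\pm(0,0)\ne0$. For $k\neq0$ the function $f_\pm(\cdot,k)$ has no zeros, because its Wronskian with its conjugate is $\mp2ik$. Thus $h_\pm(0,k)\ne0$ for every real $k$.

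\emph{Step 1: the Jost functions.} Let $h=h_+$ and $x\ge0$. The inner integral in \eqref{eq:volterra} lies in $\cA_j$ and has norm $\les\la y\ra^{1+j}$. Hence, for $n\geq1$, the $n$-th term of the iteration lies in $\cA_j$ and has norm at most $(C\|V\|_{L^1_{1+j}})^n/n!$. Treating $h_-$ in the same way, we obtain
\begin{equation}\label{eq:h}
h_\pm(x,\cdot)\in1+\cA_j,\qquad\|h_\pm(x,\cdot)\|_j\les1,\qquad\pm x\ge0 .
\end{equation}
By Wiener's lemma, $1/h_\pm(0,\cdot)\in1+\cA_j$.

Differentiating \eqref{eq:volterra} gives
\[
e^{ikx}h'(x,k)=-\int_x^\infty e^{ik(2y-x)}V(y)h(y,k)\,dy .
\]
So the real zero-energy solution $u=h(\cdot,0)$ is bounded on $x\geq0$, and
\begin{equation}\label{eq:eta}
\|e^{ikx}h'(x,\cdot)\|_j+\la x\ra^j|u'(x)|\les\eta(x):=\int_x^\infty\la y\ra^j|V(y)|\,dy,\qquad x\ge0 .
\end{equation}
By Fubini's theorem, $\eta\in L^1(0,\infty)$.

\emph{Step 2: division by $k$.} The equations $h''+2ikh'=Vh$ and $u''=Vu$ imply
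\[
\big[e^{ikx}(uh'-u'h)\big]'=-ik\,e^{ikx}(uh)' .
\]
Integrating over $(0,\infty)$, we find
\begin{equation}\label{eq:key}
(uh'-u'h)\big|_{x=0}=ik\,J(k),\qquad J(k):=\int_0^\infty e^{ikx}(uh)'\,dx .
\end{equation}
By \eqref{eq:h} and \eqref{eq:eta}, the integrand has $\cB_j$ norm $\les\eta(x)$, so $J\in\cB_j$. The left side of \eqref{eq:key} lies in $\cB$, so $(k+i)J\in\cB$. Since $(k+i)^{-1}\in\cA$, it follows that $J\in\cA_j$. Divide \eqref{eq:key} by $u(0)h(0,k)$, and argue likewise for $f_-$. The result is
\begin{equation}\label{eq:weyl}
\pm\frac{f_\pm'(0,k)}{f_\pm(0,k)}=c_\pm+ik\big(1+a_\pm(k)\big),\qquad c_\pm\in\R,\quad a_\pm\in\cA_j .
\end{equation}

\emph{Step 3: the transmission coefficient.} Put $c=c_++c_-$ and $\tau(k)=2ik/(c+2ik)$, so that $\tau\equiv1$ if $c=0$. By \eqref{eq:symbols}, $\tau\in1+\cA_1$. Adding the two formulas \eqref{eq:weyl} gives $-W=(c+2ik)g$, where
\[
g=h_+(0,\cdot)\,h_-(0,\cdot)\Big(1+\tfrac12\tau\,(a_++a_-)\Big)\in1+\cA_j .
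\]
Thus $Tg=\tau$ for $k\ne0$. Since $|T|\le1$, we have $|g|\ge|\tau|$, and by continuity this holds on all of $\R$. At a zero of $\tau$ we have $g=h_+h_-\ne0$. So $g$ has no zeros, and Wiener's lemma gives $T=\tau/g\in\cB_j$.

\emph{Step 4: conclusion.} Setting $x=0$ in \eqref{eq:states} gives
\[
R_\mp(k)=\frac{T(k)h_\pm(0,k)-h_\mp(0,-k)}{h_\mp(0,k)}\in\cB_j .
\]
By \eqref{eq:h}, $\|f_\pm(x,\cdot)\|_j\les\la x\ra^j$ for $\pm x\ge0$. The lemma follows from the first expression in \eqref{eq:states} when $\pm x\ge0$, and from the second when $\pm x\le0$.
\end{proof}

\subsection{The supersymmetric pair}\label{sec:susy}

Conjugate \eqref{eq:Dx} by the unitary matrix $(I+i\sigma_1)/\sqrt2$, and \eqref{eq:D} by $(\sigma_1+\sigma_3)/\sqrt2$. This changes none of the norms in question, and the operators become
\begin{equation}\label{eq:normal}
\Dx=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad D=-i\sigma_3\partial_{x_1}+\Dx,\qquad A=\partial_x+m ,
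\end{equation}
where $\Dx$ acts on the variable $x_2$ in the second formula. We use these forms from now on.

\begin{hyp}\label{hyp}
The wall $m$ is locally absolutely continuous, $m(x)\to\pm M$ as $x\to\pm\infty$ with $0<M<\infty$, and $m^2-M^2,\ m'\in L^1_1(\R)$.
\end{hyp}

Under this hypothesis $\Dx^2=\diag(AA^*,A^*A)=M^2+\diag(H,\wt H)$, where
\[
H=-\partial_x^2+m^2-M^2+m',\qquad\wt H=-\partial_x^2+m^2-M^2-m' .
\]
The results of Sec.~\ref{sec:jost} apply to both operators. Objects attached to $\wt H$ carry a tilde.

\begin{definition}
The wall is \textbf{regular} if the Wronskian of $H$ satisfies $W(0)\ne0$.
\end{definition}

This is the condition used in \cite{EKS} in both dimensions. It is phrased there through Dirac Wronskians, whose relevant values are explicit nonzero multiples of $W(0)$.

\begin{lemma}\label{lem:E}
Assume Hypothesis~\ref{hyp}, and let $E_\pm(x,k)=\diag\big(e_\pm(x,k),\mp\wt e_\pm(x,k)\big)$. Then, for $k\ne0$,
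\begin{equation}\label{eq:intertwine}
\Dx E_\pm=E_\pm\,(k\sigma_2+M\sigma_1).
\end{equation}
If the wall is regular, then $E_\pm(x,0)=0$ for all $x$.
\end{lemma}

\begin{proof}
Since $A^*H=\wt HA^*$, the operator $A^*$ maps solutions of $Hf=k^2f$ to solutions of $\wt Hf=k^2f$. Comparing asymptotics at $\pm\infty$ gives $A^*f_\pm=\pm(M-ik)\wt f_\pm$. Now apply $A^*$ to both expressions in \eqref{eq:states}. The first shows that $A^*e_\pm$ is a multiple of $\wt f_\pm$. The second shows that its coefficient along $\wt f_\mp(\cdot,-k)$ is $\mp(M+ik)$. The corresponding coefficient of $\wt e_\pm$ is $1$, so
\begin{equation}\label{eq:Astar}
A^*e_\pm=\pm(M-ik)\,T\wt f_\pm=(M+ik)(\mp\wt e_\pm).
\end{equation}
Applying $A$ and using $AA^*e_\pm=(M^2+k^2)e_\pm$, we get $A(\mp\wt e_\pm)=(M-ik)e_\pm$. Together these two relations are \eqref{eq:intertwine}. If $W(0)\neq0$ then $T(0)=0$, so both $e_\pm$ and $\wt e_\pm$ vanish at $k=0$, by \eqref{eq:states} and \eqref{eq:Astar}.
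\end{proof}

\section{Dispersive Estimates for bounded domain walls in one and two dimensions}\label{sec:bounded}

\subsection{Spectrum}\label{sec:spectrum}

The Fourier transform in $x_1$ decomposes $D$ into the fibers $k_1\sigma_3+\Dx$. Since $\sigma_3$ and $\Dx$ anticommute, the square of a fiber is $k_1^2+\Dx^2$. Hence every fiber has the same continuous subspace as $\Dx^2$, and
\[
\Pb=I\otimes P_c(\Dx),\qquad P_c(\Dx)=\diag\big(P_c(H),P_c(\wt H)\big),\qquad\Pe=I-\Pb .
\]
The kernel of $\Dx$ is spanned by the unit vector $\Gamma_0=(0,\phi_0)^\top$, where $\phi_0(x)=Ce^{-\int_0^xm}$. We set
\[
P_0f=f_0(x_1)\Gamma_0(x_2),\qquad f_0(x_1)=\int\Gamma_0(y)^*f(x_1,y)\,dy .
\]
All these projections commute with $D$.

To describe the other edge branches, let $(\phi_n)_{n\ge1}$ be a maximal orthonormal family of eigenfunctions of $A^*A$ with nonzero eigenvalues $\mu_n^2$, where $\mu_n>0$. Put $\Gamma_n=\diag(A\phi_n/\mu_n,\phi_n)$. The functions $A\phi_n/\mu_n$ form the corresponding family for $AA^*$. Hence the columns of the $\Gamma_n$, together with $\Gamma_0$, are an orthonormal basis of the point subspace of $\Dx^2$. Moreover, $\Dx\Gamma_n=\mu_n\Gamma_n\sigma_1$.

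\subsection{The Time Evolution Operator}

We treat the dimensions $d=1,2$ together. Write $D_1=\Dx$ and $D_2=D$, and let $P$ be $P_c(\Dx)$ or $\Pb$ accordingly. Split $x=(x_\parallel,x_d)$ and $k=(k_\parallel,k_d)$, where the first components are absent if $d=1$. Set
\[
\Lambda(k)=k_\parallel\sigma_3+k_d\sigma_2+M\sigma_1,\qquad\nu(k)=\sqrt{M^2+|k|^2}.
\]
Then $\Lambda$ is the symbol of a Dirac operator with constant mass $M$, and $\Lambda^2=\nu^2$. For $\Phi_t(\lambda)=e^{-it\lambda}\la\lambda\ra^{-\gamma}$ we therefore have
\begin{equation}\label{eq:free}
\Phi_t(\Lambda)=\frac12\sum_\pm e^{\mp it\nu}\la\nu\ra^{-\gamma}\Big(I\pm\frac\Lambda\nu\Big).
\end{equation}
The entries of $\la\nu\ra^{-\gamma}(I\pm\Lambda/\nu)$ lie in $S^{-\gamma}$.

\begin{lemma}\label{lem:kernel}
Assume Hypothesis~\ref{hyp}. If $\Phi$ is a bounded Borel function with $\Phi(\Lambda(\cdot))\in L^1(\R^d)$, then $\Phi(D_d)P$ has the integral kernel
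\begin{equation}\label{eq:kernel}
\frac1{2(2\pi)^d}\sum_\pm\int_{\R^d}e^{ik_\parallel(x_\parallel-y_\parallel)}\,E_\pm(x_d,k_d)\,\Phi(\Lambda(k))\,E_\pm(y_d,k_d)^*\,dk .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scalar}, the matrices $E_\pm$ are bounded. For $g\in L^1\cap L^2$ define
\[
U_\pm g(k)=\int_{\R^d}e^{-ik_\parallel x_\parallel}E_\pm(x_d,k_d)^*g(x)\,dx .
\]
By \eqref{eq:parseval} for $H$ and $\wt H$, and Plancherel's theorem in $x_\parallel$, the operators $U_\pm$ are bounded on $L^2$ and
\[
\sum_\pm U_\pm^*U_\pm=2(2\pi)^dP .
\]
Since $\sigma_3$ commutes with the diagonal matrices $E_\pm$, \eqref{eq:intertwine} gives
\[
D_d\big(e^{ik_\parallel x_\parallel}E_\pm\big)=e^{ik_\parallel x_\parallel}E_\pm\Lambda(k).
\]
Integration by parts then yields $U_\pm D_dg=\Lambda U_\pm g$ for $g\in C_c^\infty$. This space is a core for $D_d$, because $m$ is bounded. So $U_\pm$ intertwines the resolvents of $D_d$ and $\Lambda$, and hence $U_\pm\Phi(D_d)=\Phi(\Lambda)U_\pm$. It follows that
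\[
2(2\pi)^d\,P\,\Phi(D_d)=\sum_\pm U_\pm^*\,\Phi(\Lambda)\,U_\pm ,
\]
and Fubini's theorem gives \eqref{eq:kernel}.
\end{proof}

\begin{rmk}
By Lemma~\ref{lem:scalar}, \eqref{eq:kernel} is a superposition of translates of the constant-mass kernel, with total mass bounded uniformly in $x$ and $y$. The usual wave operators would not give this, since they are generically unbounded on $L^1$ and $L^\infty$ \cite{HY}. They involve a sharp cutoff at $k_d=0$. We avoid it by integrating both families of states over all real $k_d$.
\end{rmk}

The next lemma does not use the boundedness of $m$.

\begin{lemma}\label{lem:edge}
Let $\gamma>3/2$, and suppose that the $\mu_n$ are bounded away from zero. There are matrix kernels $\cK_n(t,\cdot)$, with $\sup_n\|\cK_n(t,\cdot)\|_{L^\infty(\R)}\les\la t\ra^{-1/2}$, such that
\begin{equation}\label{eq:edge}
\Phi_t(D)(\Pe-P_0)f=\sum_{n\ge1}\Gamma_n(x_2)\,\big(\cK_n(t,\cdot)*v_n\big)(x_1),
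\end{equation}
where $v_n(x_1)=\int\Gamma_n(y)^*f(x_1,y)\,dy$.
\end{lemma}

\begin{proof}
The isometry $v\mapsto\Gamma_n(x_2)v(x_1)$ intertwines $-i\sigma_3\partial_{x_1}+\mu_n\sigma_1$ with $D$. So \eqref{eq:edge} holds with $\cK_n$ the inverse Fourier transform of $\Phi_t(k\sigma_3+\mu_n\sigma_1)$. Expanding as in \eqref{eq:free} and rescaling $k$ by $\mu=\mu_n$, we get
\[
\cK_n(t,x)=\frac{\mu^{1-\gamma}}{4\pi}\sum_\pm\int_\R e^{i\mu xk\mp i\mu t\la k\ra}\big(\mu^{-2}+\la k\ra^2\big)^{-\gamma/2}\Big(I\pm\frac{k\sigma_3+\sigma_1}{\la k\ra}\Big)dk .
\]
The amplitudes are bounded in $S^{-\gamma}$ uniformly in $n$. Lemma~\ref{lem:KG}, with unit mass, gives $|\cK_n|\les\mu^{1-\gamma}\la\mu t\ra^{-1/2}\les\la t\ra^{-1/2}$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hyp}, whether or not the wall is regular,
\begin{align}
\|e^{-itD}\la D\ra^{-\gamma}\Pb\|_{L^1\to L^\infty}&\les\la t\ra^{-1},&&\gamma>2,\label{eq:bulk}\\
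\|e^{-itD}\la D\ra^{-\gamma}(\Pe-P_0)\|_{L^1\to L^\infty}&\les\la t\ra^{-1/2},&&\gamma>3/2,\label{eq:edgeest}\\
\|e^{-it\Dx}\la\Dx\ra^{-\gamma}P_c(\Dx)\|_{L^1\to L^\infty}&\les\la t\ra^{-1/2},&&\gamma>3/2.\label{eq:1d}
\end{align}
\end{theorem}

\begin{proof}
Let $\gamma>1+d/2$, so that in particular $\gamma>d$. By \eqref{eq:free} and \eqref{eq:kernel}, each entry of the kernel of $\Phi_t(D_d)P$ is a sum of four integrals. Up to the sign of $t$, they have the form
\begin{equation}\label{eq:I}
\mathcal I=\int_{\R^d}e^{-it\nu(k)}\,a(k)\,e^{ik_\parallel(x_\parallel-y_\parallel)}\,p(k_d)\,q(k_d)\,dk .
\end{equation}
Here $a\in S^{-\gamma}$ is independent of $t,x,y$, while $p$ and $\bar q$ are entries of $E_\pm(x_d,\cdot)$ and $E_\pm(y_d,\cdot)$. By Lemma~\ref{lem:scalar} with $j=0$, the product of the last three factors has $\cB(\R^d)$ norm at most $\|p\|\|q\|\les1$. Lemma~\ref{lem:KG} gives $|\mathcal I|\les\la t\ra^{-d/2}$, which proves \eqref{eq:bulk} and \eqref{eq:1d}.

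By (S3), the sum in \eqref{eq:edge} is finite. The entries of each $\Gamma_n$ lie in $H^1(\R)\subset L^\infty(\R)$, and so $\|v_n\|_{L^1}\les\|f\|_{L^1}$. Thus \eqref{eq:edgeest} follows from Lemma~\ref{lem:edge}.
\end{proof}

\begin{theorem}\label{thm:weighted}
Assume Hypothesis~\ref{hyp}. Suppose also that $m^2-M^2,\ m'\in L^1_2$ and that the wall is regular. Then
\begin{align*}
\|\la x_2\ra^{-1}e^{-itD}\la D\ra^{-\gamma}\Pb\la x_2\ra^{-1}\|_{L^1\to L^\infty}&\les\la t\ra^{-2},&&\gamma>3,\\
\|\la x\ra^{-1}e^{-it\Dx}\la\Dx\ra^{-\gamma}P_c(\Dx)\la x\ra^{-1}\|_{L^1\to L^\infty}&\les\la t\ra^{-3/2},&&\gamma>3/2.
\end{align*}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may take $|t|\ge1$. We estimate \eqref{eq:I} again. Lemma~\ref{lem:E} gives $p(0)=q(0)=0$. Hence
\[
\check p(k_d):=\frac{p(k_d)}{k_d}=\int_0^1\dot p(\theta k_d)\,d\theta
\]
satisfies $\|\check p\|\le\|\dot p\|$, by dilation invariance. The same holds for $\check q=q/k_d$. The function $G=pq/k_d=\check p\,q$ is $C^1$, with
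\[
\dot G=\dot p\,\check q+\check p\,\dot q-\check p\,\check q,\qquad k_d\dot G=\dot p\,q+p\,\dot q-G .
\]
Lemma~\ref{lem:scalar} with $j=1$ therefore yields
\begin{equation}\label{eq:G}
\|G\|+\|\dot G\|+\|k_d\dot G\|\les\|p\|_1\|q\|_1\les\la x_d\ra\la y_d\ra .
\end{equation}
Now use $k_de^{-it\nu}=it^{-1}\nu\,\partial_{k_d}e^{-it\nu}$ and integrate by parts. There are no boundary terms, since $G$ is bounded and $\nu a\to0$. We obtain
\[
\mathcal I=\frac1{it}\int_{\R^d}e^{-it\nu}e^{ik_\parallel(x_\parallel-y_\parallel)}\Big[\partial_{k_d}(\nu a)\,G+\nu a\,\dot G\Big]dk .
\]
In the first term, $\partial_{k_d}(\nu a)\in S^{-\gamma}$. In the second term, if $d=2$, then $\nu a\in S^{-(\gamma-1)}$ with $\gamma-1>2$. If $d=1$, we write that term as $\frac{\nu a}{k+i}\cdot(k+i)\dot G$, where $\frac{\nu a}{k+i}\in S^{-\gamma}$. In every case Lemma~\ref{lem:KG} applies, and \eqref{eq:G} gives
\[
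|\mathcal I|\les|t|^{-1-d/2}\la x_d\ra\la y_d\ra .\qedhere
\]
\end{proof}

\section{Dispersive Estimates for unbounded domain walls}\label{sec:unb}

Suppose now that
\begin{equation}\label{eq:unb}
m\in C^1(\R),\qquad\lim_{x\to\pm\infty}m(x)=\pm\infty,\qquad\lim_{|x|\to\infty}\big(m^2(x)-|m'(x)|\big)=\infty .
\end{equation}
Then $AA^*$ and $A^*A$ are Schr\"odinger operators whose potentials tend to $+\infty$, so they have compact resolvents. In the notation of Sec.~\ref{sec:spectrum}, this means that $\Pe=I$ and that the $\mu_n$ are bounded away from zero.

\begin{theorem}\label{thm:unb}
Assume \eqref{eq:unb}. For $\gamma>3/2$,
\[
\|e^{-itD}\la D\ra^{-\gamma}(I-P_0)\|_{L^1_{x_1}L^2_{x_2}\to L^\infty_{x_1}L^2_{x_2}}\les\la t\ra^{-1/2}.
\]
For $\gamma>1$, $\sigma\ge0$ and $1\le p\le\infty$,
\[
\|\la x_1\ra^{-\sigma}e^{-itD}\la D\ra^{-\gamma}P_0f\|_{L^\infty_{x_1}L^p_{x_2}}\les\la t\ra^{-\sigma}\|f_0\|_{L^1_\sigma}.
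\]
\end{theorem}

\begin{proof}
Fix $x_1$. By orthonormality, Lemma~\ref{lem:edge}, and the inequalities of Minkowski and Bessel, the $L^2_{x_2}$ norm of \eqref{eq:edge} is
\[
\big\|(\cK_n*v_n)(x_1)\big\|_{\ell^2_n}\les\la t\ra^{-1/2}\int\|v_n(y_1)\|_{\ell^2_n}\,dy_1\le\la t\ra^{-1/2}\|f\|_{L^1_{x_1}L^2_{x_2}} .
\]
This is the first estimate.

On the range of $P_0$, the operator $D$ acts as $i\partial_{x_1}$. Hence
\[
\Phi_t(D)P_0f=(b*f_0)(x_1+t)\,\Gamma_0(x_2),
\]
where $b$ is the inverse Fourier transform of $\la k\ra^{-\gamma}$. For $\gamma>1$, this function of $k$ and all its derivatives are integrable, so $|b(s)|\les\la s\ra^{-\sigma}$. The second estimate follows because $\la t\ra\les\la x_1+t-y_1\ra\la x_1\ra\la y_1\ra$, and because $\Gamma_0$ is continuous and decays exponentially.
\end{proof}

\section{Klein--Gordon bounds}\label{sec:KG}

The following bound on the free flow is classical.

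\begin{lemma}\label{lem:KG}
Let $d\in\{1,2\}$, $M>0$, $\nu(k)=\sqrt{M^2+|k|^2}$ and $\gamma>1+d/2$. For $a\in S^{-\gamma}$ and $G\in\cB(\R^d)$,
\[
\Big|\int_{\R^d}e^{-it\nu(k)}a(k)G(k)\,dk\Big|\le C\la t\ra^{-d/2}\|G\| ,
\]
where $C$ depends only on $M$, $\gamma$ and finitely many of the symbol constants of $a$.
\end{lemma}

\begin{proof}
Choose $\beta$ with $1+d/2<\beta<\gamma$. By \eqref{eq:symbols}, $\|\nu^\beta aG\|\les\|G\|$. Writing $\nu^\beta aG$ as a superposition of characters, we see that it suffices to bound
\[
F(t,x)=\int_{\R^d}e^{ik\cdot x-it\nu}\,\nu^{-\beta}\,dk
\]
uniformly in $x$. Since $\beta>d$, the function $F$ is bounded, so we may assume $|t|\geq1$.

For $z>0$ and $\rho=\sqrt{|x|^2+z^2}$ we have
\begin{equation}\label{eq:poisson}
N(z,x):=\int_{\R^d}e^{ik\cdot x-z\nu}\,\frac{dk}\nu=
\begin{cases}2K_0(M\rho),&d=1,\\ 2\pi\,e^{-M\rho}/\rho,&d=2.\end{cases}
\end{equation}
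Indeed, $e^{-z\nu}/\nu=\pi^{-1}\int_\R e^{i\omega z}(\omega^2+\nu^2)^{-1}d\omega$, so $N$ is $2(2\pi)^d$ times the Green function of $-\Delta+M^2$ on $\R^{d+1}$. When $\operatorname{Re}z>0$, the number $|x|^2+z^2$ avoids $(-\infty,0]$. Thus \eqref{eq:poisson} extends analytically to such $z$, with $\operatorname{Re}\rho>0$. For $\operatorname{Re}w>0$, the Bessel function satisfies \cite[\S7.3]{Watson}
\[
K_0(w)=e^{-w}\int_0^\infty\frac{e^{-r}\,dr}{\sqrt{r(2w+r)}},\qquad\text{and hence}\qquad|K_0(w)|\les|w|^{-1/2}e^{-\operatorname{Re}w}.
\]

Take $z=s+it$ with $s>0$, and write $\rho=\rho_1+i\rho_2$. Then $\rho_1\rho_2=st$ and $\rho_1^2-\rho_2^2\ge s^2-t^2$. It follows that $\rho_1\ge s$: otherwise the equality would give $|\rho_2|\ge|t|$, contradicting the inequality. Also $|\rho|\ge|\rho_2|=s|t|/\rho_1$. In both dimensions, therefore,
\[
|N(s+it,x)|\les|\rho|^{-d/2}e^{-M\rho_1}\le(s|t|)^{-d/2}\rho_1^{d/2}e^{-M\rho_1}\les(s|t|)^{-d/2}e^{-Ms/2}.
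\]
Finally, $\nu^{1-\beta}=\Gamma(\beta-1)^{-1}\int_0^\infty s^{\beta-2}e^{-s\nu}\,ds$. By Fubini's theorem,
\[
|F(t,x)|\les\int_0^\infty s^{\beta-2}|N(s+it,x)|\,ds\les|t|^{-d/2}\int_0^\infty s^{\beta-2-d/2}e^{-Ms/2}\,ds ,
\]
and the last integral converges because $\beta>1+d/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T.~Aktosun and M.~Klaus, Small-energy asymptotics for the Schr\"odinger equation on the line, \emph{Inverse Problems} 17 (2001), 619--632.

\bibitem{AZ} J.-Ph.~Anker and H.-W.~Zhang, Wave equation on general noncompact symmetric spaces, arXiv:2010.08467.

\bibitem{Bal} G.~Bal, Continuous bulk and interface description of topological insulators, \emph{J. Math. Phys.} 60 (2019), 081506.

\bibitem{DT} P.~Deift and E.~Trubowitz, Inverse scattering on the line, \emph{Comm. Pure Appl. Math.} 32 (1979), 121--251.

\bibitem{EHT} I.~Egorova, M.~Holzleitner and G.~Teschl, Zero energy scattering for one-dimensional Schr\"odinger operators and applications to dispersive estimates, \emph{Proc. Amer. Math. Soc. Ser. B} 2 (2015), 51--59.

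\bibitem{EKMT} I.~Egorova, E.~Kopylova, V.~A.~Marchenko and G.~Teschl, Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited, \emph{Russian Math. Surveys} 71 (2016); arXiv:1411.0021.

\bibitem{EKS} M.~B.~Erdo\u{g}an, J.~Kraisler and A.~Sagiv, Dispersive estimates for Dirac operators with general domain walls: one and two dimensions, arXiv:2607.22879.

\bibitem{GS} M.~Goldberg and W.~Schlag, Dispersive estimates for Schr\"odinger operators in dimensions one and three, \emph{Comm. Math. Phys.} 251 (2004), 157--178.

\bibitem{Gus} I.~M.~Guseinov, Continuity of the coefficient of reflection of a one-dimensional Schr\"odinger equation (Russian), \emph{Differ. Uravn.} 21 (1985), 1993--1995.

\bibitem{HMP} R.~O.~Hryniv, Ya.~V.~Mykytyuk and P.~A.~Perry, Inverse scattering on the line for Schr\"odinger operators with Miura potentials, II. Different Riccati representatives, arXiv:0910.0639.

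\bibitem{HY} S.~Huang and X.~Yao, Counterexamples to the $L^1$ and $L^\infty$ boundedness of the one-dimensional wave operators, arXiv:2606.17898.

\bibitem{Katz} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

\bibitem{Kl} M.~Klaus, Low-energy behaviour of the scattering matrix for the Schr\"odinger equation on the line, \emph{Inverse Problems} 4 (1988), 505--512.

\bibitem{KSW} J.~Kraisler, A.~Sagiv and M.~I.~Weinstein, Dispersive decay estimates for Dirac equations with a domain wall, \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{LPPSS} J.~L\"uhrmann, J.~M.~Palacios, F.~Pusateri, W.~Schlag and S.~Shahshahani, Asymptotic stability of the degree-one vortex in the abelian Yang--Mills--Higgs model: linear theory, arXiv:2608.10609.

\bibitem{Thaller} B.~Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

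\bibitem{Yafaev} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, American Mathematical Society, 2010.

\end{thebibliography}

\end{document}
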